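\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lessapprox}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title[DKG in one space dimension]{Global well-posedness and blow-up for the 1D Dirac-Klein-Gordon system in Sobolev spaces of negative index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirac-Klein-Gordon system in one space dimension is globally well-posed for a spinor in $H^s$ and a scalar field in $H^r$ whenever $-(\sqrt{17}-1)/8\le s<0$ and $|s|\le r\le 1+s$. The previous range was $s>-1/6$, with a further restriction on $r$. We also show that global well-posedness does not extend to the whole region of local well-posedness: for $s$ close to $-1/2$ there are solutions which blow up in finite time. Both proofs rest on the conservation of charge across null lines.
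\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac-Klein-Gordon system (DKG) on $\R^{1+1}$,
\begin{equation}\label{DKG}
\left\{\begin{aligned}
&\bigl(-i(\gamma^0\partial_t+\gamma^1\partial_x)+M\bigr)\psi=\phi\psi,\\
&(\partial_t^2-\partial_x^2+m^2)\phi=\langle\gamma^0\psi,\psi\rangle_{\mathbb C^2},
\end{aligned}\right.
\qquad
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
for a spinor $\psi\in\mathbb C^2$ and a real field $\phi$. The masses $M,m>0$ are fixed, and the data are
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1)\in\mathcal H^{s,r}:=H^s\times H^r\times H^{r-1}.
\end{equation}

The question of local well-posedness (LWP) is settled. Machihara, Nakanishi and Tsugawa \cite{MNT} proved the following theorem, and Machihara and Okamoto \cite{MO} completed the proof that the problem is ill-posed for all other $(s,r)$.

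\begin{theorem}[\cite{MNT}]\label{thm-lwp}
DKG is LWP in $\mathcal H^{s,r}$ if $s>-\frac12$ and $|s|\le r\le 1+s$.
\end{theorem}

For $s\ge0$, conservation of the charge $\norm{\psi(t)}_{L^2}^2$ turns this into global well-posedness (GWP). For $s<0$ the charge may be infinite. Selberg \cite{S} obtained the first global result in that case by Fourier truncation. Tesfahun \cite{T} enlarged the region using the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}; see Table \ref{tab}. The best result we know of is due to Candy.

\begin{theorem}[\cite{C2}]
DKG is GWP in $\mathcal H^{s,r}$ if
$$-\tfrac16<s<0,\qquad s-\tfrac14+\sqrt{(s-\tfrac14)^2-s}<r\le 1+s.$$
\end{theorem}

\begin{table}[ht]
\caption{GWP for DKG in 1d.}\label{tab}
\def\arraystretch{1.3}
\begin{tabular}{|l|c|c|}
\hline
&$s$&$r$\\ \hline\hline
Chadam \cite{Ch}, 1973&$1$&$1$\\ \hline
Bournaveas \cite{B}, 2000&$0$&$1$\\ \hline
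Selberg \cite{S}, 2007&$(-1/8,0)$&$(-s+\sqrt{s^2-s},1+s]$\\ \hline
Tesfahun \cite{T}, 2009&$(-1/8,0)$&$(s+\sqrt{s^2-s},1+s]$\\ \hline
Machihara et al.\ \cite{MNT}, 2010&$[0,\infty)$&$[s,1+s]$\\ \hline
Candy \cite{C2}, 2013&$(-1/6,0)$&$(s-\frac14+\sqrt{(s-\frac14)^2-s},1+s]$\\ \hline
Theorem \ref{main}&$[-\frac{\sqrt{17}-1}8,0)$&$[-s,1+s]$\\ \hline
\end{tabular}
\end{table}

Our first result lowers $s$ to $-0.3903\ldots$ and covers every $r$ for which the problem is locally well-posed.

\begin{theorem}\label{main}
DKG is GWP in $\mathcal H^{s,r}$ if
$$-\frac{\sqrt{17}-1}{8}\le s<0,\qquad |s|\le r\le 1+s.$$
\end{theorem}

It is natural to ask whether GWP holds in the whole region of Theorem \ref{thm-lwp}. Our second result shows that it does not.

\begin{theorem}\label{blow}
Let $-\frac12<s\le-\frac12+10^{-3}$ and $|s|\le r\le1+s$. There are $\phi_0,\phi_1\in C_c^\infty$ and a compactly supported $\psi_0\in H^s$ such that the solution of \eqref{DKG}, \eqref{data} in $\mathcal H^{s,r}$ has a finite maximal time of existence. This time and $\norm{\psi_0}_{H^s}$ can both be taken arbitrarily small.
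\end{theorem}

We have not optimized the number $10^{-3}$, and we do not determine the exact threshold between the two theorems.

As in the $I$-method, the proof of Theorem \ref{main} measures the spinor in $L^2$ below a large frequency $N$. In \cite{S,T,C2} the term $\phi\psi$ is a perturbation on many short time intervals. Here we keep $\phi$ in the linear operator. The flux of charge through null lines is bounded independently of $\phi$, so only commutators have to be small, and a unit time interval is covered in one step. Local conservation of charge is a classical tool for 1d Dirac equations (see Delgado \cite{D}), and norms adapted to null coordinates were used in \cite{MNT,C1}. Our bilinear estimates use an integration by parts along null lines, which is a normal form in the sense of Shatah \cite{Sh}.

The mechanism behind Theorem \ref{blow} is as follows. A Dirac packet of charge $Q$ and frequency $\lambda$ acts on $\phi$ like a mass term of strength $Q/\lambda$, of either sign. If the data are bounded in $H^s$, this effect is weak. Near a zero of $\phi$, however, a small jump in $\phi$ can lower the frequency of a packet by a large factor without changing its charge. The jump itself can be produced by a packet of much higher frequency. We use packets slowed down in this way to amplify $\phi$ and to create a new zero, and then repeat at a smaller scale.

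Section 2 contains notation and Section 3 the linear and bilinear estimates. In Section 4 we derive an almost conservation law, and in Section 5 we prove Theorem \ref{main}. Section 6 deduces Theorem \ref{blow} from a key lemma, which is proved in Section 7.

\section{Preliminaries}

\subsection{Notation and definitions}
Throughout, $\sigma=-s\in(0,\frac12)$ and $\sigma\le r\le1-\sigma$. Implicit constants may depend on $\sigma,r,M,m$. We write $D_\pm=\partial_t\pm\partial_x$ and $\norm{\phi[t]}_{H^r}=\norm{\phi(t)}_{H^r}+\norm{\partial_t\phi(t)}_{H^{r-1}}$. A \emph{smooth solution} is one with data in $\bigcap_kH^k$. Such solutions are global and depend continuously on the data in each $H^k$, by \cite{Ch} and persistence of regularity.

In Sections 3--5 we work on $S_T=[0,T]\times\R$ with $T\le1$. For $\psi=(u,v)$ and scalar $f,\phi$, put
\begin{gather*}
\norm f_{L^{p,q}_\pm}=\bigl\Vert\,\norm{f(t,y\pm t)}_{L^q_t(0,T)}\bigr\Vert_{L^p_y},\qquad Z_\pm=L_\pm^{2,\infty},\qquad Z=Z_++Z_-,\\
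\norm\psi_S=\norm\psi_{L^\infty_tL^2_x}+\norm u_{L_-^{\infty,2}}+\norm v_{L_+^{\infty,2}},\qquad
\norm\phi_E=\norm{\partial_x\phi}_Z+\norm{\partial_t\phi}_{L^\infty_tL^2_x},
\end{gather*}
and $\norm G_{S'}=\sup\{\iint|G_1u|+|G_2v|:\norm\psi_S\le1\}$. These norms are invariant under translations in $x$, and $Z\subset L^\infty_tL^2_x$.

Given a dyadic $N\ge1$, the letters $\lambda,\mu,\nu$ denote dyadic numbers $\ge N$ in Sections 2--5. We write $f=\sum f_\lambda$, where $f_\lambda=P_\lambda f$ is a smooth Littlewood-Paley projection in $x$ onto $|\xi|\le2N$ if $\lambda=N$, and onto $\lambda/2\le|\xi|\le2\lambda$ if $\lambda>N$. Define
\begin{align*}
\norm\psi_{X_N}^2&=\sum_\lambda\lambda^{-2\sigma}\norm{\psi_\lambda}_S^2,\\
\norm\phi_{Y_N}^2&=N^{-2}\norm{\partial_x\phi_N}_Z^2+\sum_{\nu>N}(\nu/N)^{2\sigma}\norm{\phi_\nu}_Z^2 .
\end{align*}

\subsection{Rewriting DKG and conservation of charge}
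Set $\cD\psi=(D_+u,D_-v)$ and $W=\phi-M$. Since $\gamma^0\psi=(v,u)$, the system becomes
\begin{equation}\label{DKG2}
\cD\psi=iW\gamma^0\psi,\qquad D_+D_-\phi+m^2\phi=2\re(u\bar v).
\end{equation}
If $W$ is any real function and $\cD\psi=iW\gamma^0\psi+G$, then
\begin{equation}\label{charge}
D_+|u|^2+D_-|v|^2=2\re(G_1\bar u+G_2\bar v).
\end{equation}

\section{Linear and bilinear estimates}

\subsection{Linear estimates}
\begin{lemma}\label{L1}
If $W$ is real and $\cD\psi=iW\gamma^0\psi+G$, then
$$\norm\psi_S\lesssim\norm{\psi(0)}_{L^2}+\norm G_{S'},$$
with a constant independent of $W$. Moreover, for any $\psi,\psi',f$,
\begin{equation}\label{null}
\norm{u\bar v'}_{L^{2,1}_\pm}\le T^{1/2}\norm\psi_S\norm{\psi'}_S,\qquad
\norm{f\gamma^0\psi}_{S'}\lesssim T^{1/2}\norm f_Z\norm\psi_S.
\end{equation}
\end{lemma}
\begin{proof}
Integrate \eqref{charge} over the parts of $S_T$ where $t<t_0$, where $x+t>y$, and where $x-t<y$. This gives $\norm\psi_S^2\lesssim\norm{\psi(0)}_{L^2}^2+\norm G_{S'}\norm\psi_S$. By H\"older's inequality, $\norm{u\bar v'}_{L_+^{2,1}}\le\norm u_{L^2(S_T)}\norm{v'}_{L_+^{\infty,2}}$, and similarly for the other sign. The last estimate follows by duality.
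\end{proof}

Let $\cI_\pm F(t,x)=\int_0^tF(t',x\mp(t-t'))\,dt'$ and $\cI=\cI_-\cI_+$. Let $\cK F$ be the solution of $(D_+D_-+m^2)\Phi=F$ with zero data.

\begin{lemma}\label{L2}
We have
\begin{gather*}
\norm{\cI F}_E\lesssim\sum_\pm\norm{\cI_\pm F}_{Z_\pm},\qquad
\norm{\cI_\pm F}_{Z_\pm}\le\norm F_{L_\pm^{2,1}}\le\norm F_{L^1_tL^2_x},\\
\norm{\cK F}_E\lesssim\norm{\cI F}_E,\qquad\norm{\cK F}_{L^\infty}\lesssim\norm{\cI F}_{L^\infty}\le\norm F_{L^1}.
\end{gather*}
Free solutions of the wave and Klein-Gordon equations satisfy $\norm\phi_E\lesssim\norm{\phi[0]}_{H^1}$.
\end{lemma}
\begin{proof}
The bounds for $\cI$ follow from $D_\mp\cI F=\cI_\pm F$, Minkowski's inequality and d'Alembert's formula. From $\cK F=\cI F-m^2\cI\cK F$ and Gronwall's inequality we get $\norm{\cK F}_{L^\infty_tL^p_x}\lesssim\norm{\cI F}_{L^\infty_tL^p_x}$ for $p=2,\infty$. As $\norm{\cI F}_{L^\infty_tL^2_x}\le\norm{\cI F}_E$, this gives the bounds for $\cK$. The last claim is clear for the wave equation, and the mass term is handled in the same way.
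\end{proof}

\subsection{Bilinear estimates}
We begin with the product $\phi\psi$.

\begin{lemma}\label{L3}
Let $\norm\psi_{X_N}\le1$. Then, uniformly in $N$,
\begin{align}
\bigl\Vert\lambda^{-\sigma}\norm{[P_\lambda,\phi]\gamma^0\psi}_{S'}\bigr\Vert_{\ell^2}&\lesssim\norm\phi_{Y_N},\label{comm}\\
\bigl\Vert\lambda^{-\sigma}\norm{P_\lambda(\phi\gamma^0\psi)}_{S'}\bigr\Vert_{\ell^2}&\lesssim T^{1/2}(\norm{\phi_N}_Z+\norm\phi_{Y_N}),\label{prod}\\
\norm{P_\lambda(\phi\psi)}_{L^\infty_tL^2_x}&\lesssim\lambda^\sigma\norm{\phi_N}_{L^\infty}+N^\sigma\lambda^{1/2}\norm\phi_{Y_N}.\label{fixed}
\end{align}
\end{lemma}
\begin{proof}
Let $a_N=N^{-1}\norm{\partial_x\phi_N}_Z$, $a_\nu=\norm{\phi_\nu}_Z$ for $\nu>N$, and $b_\mu=\mu^{-\sigma}\norm{\psi_\mu}_S$. By \eqref{null},
$$\norm{[P_\lambda,\phi_\nu]\gamma^0\psi_\mu}_{S'}\lesssim a_\nu\mu^\sigma b_\mu .$$
For $\nu=N$ we have used the kernel of $P_\lambda$ and $\norm{\phi_N(\cdot-y)-\phi_N}_Z\le|y|Na_N$. The commutator vanishes unless $\mu\approx\lambda$ or $\nu\approx\max(\lambda,\mu)$. So the $\lambda$-th term in \eqref{comm} is at most a constant times
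$$\sum_\nu a_\nu\sum_{\mu\approx\lambda}b_\mu+\sum_{\nu\approx\lambda}a_\nu\sum_{\mu\ll\lambda}(\mu/\lambda)^\sigma b_\mu+(N/\lambda)^\sigma\sum_{\nu\approx\mu\gg\lambda}(\nu/N)^\sigma a_\nu b_\mu .$$
Each of the three terms has $\ell^2$ norm $\lesssim\norm\phi_{Y_N}$. The same proof with $a_N=\norm{\phi_N}_Z$ gives \eqref{prod}.

In \eqref{fixed} the contribution of $\phi_N$ is clear. For $\nu>N$, Bernstein's inequality gives $\norm{P_\lambda(\phi_\nu\psi_\mu)}_{L^\infty_tL^2_x}\lesssim\min(\lambda,\mu,\nu)^{1/2}a_\nu\mu^\sigma b_\mu$. We sum over the same three cases, using Cauchy-Schwarz in the last one.
\end{proof}

Next we treat the source of the Klein-Gordon equation. For a spinor $\psi$ put
$$p_\lambda=\norm{\psi_\lambda}_S,\qquad q_\lambda=p_\lambda+\norm{\cD\psi_\lambda}_{L^2(S_T)},$$
and define $p'_\lambda,q'_\lambda$ in the same way for a second spinor $\psi'$.

\begin{lemma}\label{L4}
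Let $\Phi=\cI(u_\lambda\bar v'_\mu)$ and $\Theta=p_\lambda q'_\mu+q_\lambda p'_\mu$.
\begin{enumerate}
\item $\norm\Phi_E+\norm\Phi_{L^\infty}\lesssim p_\lambda p'_\mu$.
\item If $\lambda,\mu>N$, then $\norm\Phi_E\lesssim\min(\lambda,\mu)^{-1/2}\Theta$.
\item If $\lambda\approx\mu\gg\nu$, then $\norm{\Phi_\nu}_E\lesssim\nu^{1/2}\lambda^{-1}\Theta$ and $\norm{\Phi_N}_{L^\infty}\lesssim\lambda^{-1}(\Theta+Np_\lambda p_\mu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{null} and Lemma \ref{L2}. For $\mu>N$ let $V=\frac12\partial_x^{-1}v'_\mu$, so that $v'_\mu=D_+V-D_-V$. Then
\begin{equation}\label{nf}
u_\lambda\bar v_\mu'=D_+G-F,\qquad G=u_\lambda\bar V,\qquad F=(D_+u_\lambda)\bar V+u_\lambda\overline{D_-V}.
\end{equation}
We have $\norm{u_\lambda}_{Z_+}\lesssim q_\lambda$. By Bernstein's inequality, $\norm V_{L^\infty}\lesssim\mu^{-1/2}p'_\mu$ and $\norm{D_-V}_{L^2_tL^\infty_x}\lesssim\mu^{-1/2}q'_\mu$. Hence $\norm G_{Z_+}+\norm F_{L^1_tL^2_x}\lesssim\mu^{-1/2}\Theta$. This gives the first of the bounds
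\begin{equation}\label{nf2}
\norm{\cI_+(u_\lambda\bar v'_\mu)}_{Z_+}\lesssim\mu^{-1/2}\Theta,\qquad
\norm{\cI_-(u_\lambda\bar v'_\mu)}_{Z_-}\lesssim\lambda^{-1/2}\Theta,
\end{equation}
and the second is symmetric. Part (2) follows.

For (3), \eqref{nf} gives $\Phi=\cI_-G-\Phi'-\cI F$, where $\Phi'$ is the free wave with data $(0,G(0))$. Since
$$\norm F_{L^1}\lesssim\lambda^{-1}\Theta,\qquad\norm G_{L^\infty_tL^1_x}\lesssim\lambda^{-1}p_\lambda p'_\mu,$$
the terms $\Phi'$ and $\cI F$ are acceptable by Lemma \ref{L2} and Bernstein's inequality. Also $\norm{P_N\cI_-G}_{L^\infty}\lesssim N\lambda^{-1}p_\lambda p'_\mu$. The second bound in \eqref{nf2}, with $V$ in place of $v'_\mu$, gives $\norm{\partial_xP_\nu\cI_-G}_Z\lesssim\nu\lambda^{-3/2}\Theta$. Finally, $\partial_t\cI_-G=\partial_x\cI_-G+G$ and $\norm{P_\nu G}_{L^\infty_tL^2_x}\lesssim\nu^{1/2}\lambda^{-1}\Theta$.
\end{proof}

\begin{lemma}\label{L5}
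Let $N^{1/2}\le K\le N$ and $K_\lambda=K+N^\sigma\lambda^{1/2-\sigma}$. Suppose that $p_\lambda,p'_\lambda\le\lambda^\sigma$ and $q_\lambda,q'_\lambda\le K_\lambda\lambda^\sigma$ for all $\lambda$. Then $\Phi=\cK(u\bar v')$ satisfies
$$\norm{\Phi_\nu}_E\lesssim\nu^\sigma K_\nu^{2\sigma},\qquad\norm\Phi_{Y_N}\lesssim N^{\sigma-1}K^{2\sigma},\qquad\norm{\Phi_N}_{L^\infty}\lesssim N^{2\sigma}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{L2} we may replace $\cK$ by $\cI$. By Lemma \ref{L4},
\begin{align*}
\norm{\Phi_\nu}_E&\lesssim\nu^\sigma\sum_{\mu\lesssim\nu}\mu^\sigma\min(1,K_\nu\mu^{-1/2})+\sum_{\lambda\gg\nu}\lambda^{2\sigma}\min(1,\nu^{1/2}K_\lambda\lambda^{-1})\\
&\lesssim\nu^\sigma K_\nu^{2\sigma}+(\nu^{1/2}K)^{2\sigma}+\nu^\sigma N^\sigma\lesssim\nu^\sigma K_\nu^{2\sigma}.
\end{align*}
For $\mu=N$ only part (1) of that lemma is needed, because $K\ge N^{1/2}$. Since $K_\nu\le2K(\nu/N)^{1/2-\sigma}$ and $2\sigma-1+\sigma(1-2\sigma)<0$,
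$$\norm\Phi_{Y_N}\lesssim N^{-\sigma}\sum_\nu\nu^{2\sigma-1}K_\nu^{2\sigma}\lesssim N^{\sigma-1}K^{2\sigma}.$$
Lastly, $\norm{\Phi_N}_{L^\infty}\lesssim N^{2\sigma}+\sum_\lambda\lambda^{2\sigma-1}(K_\lambda+N)\lesssim N^{2\sigma}$.
\end{proof}

\subsection{The local theory}
The estimates above contain the form of Theorem \ref{thm-lwp} that we need. Take $N=1$, and set
\begin{align*}
\norm\phi_{E^r}&=\norm{\phi(0)}_{L^2}+\bigl\Vert\nu^{r-1}\norm{\phi_\nu}_E\bigr\Vert_{\ell^2},\\
\norm\psi_{\mathcal X^r}&=\norm\psi_{X_1}+
\begin{cases}\sup_\lambda\lambda^{-1/2}\norm{\cD\psi_\lambda}_{L^2(S_T)},&r\le1/2,\\
\norm{\cD\psi}_{L^2_tH^{-\sigma}},&r>1/2.\end{cases}
\end{align*}
The $E^r$ norm controls $\sup_t\norm{\phi[t]}_{H^r}$ and the norms of $\phi$ in Lemma \ref{L3}. We claim that
\begin{equation}\label{Er}
\norm{\cK(u\bar v')}_{E^r}\lesssim\norm\psi_{\mathcal X^r}\norm{\psi'}_{\mathcal X^r}.
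\end{equation}
For $r\le\frac12$, Lemma \ref{L5} with $K=N=1$ gives more:
\begin{equation}\label{Erho}
\norm{\cK(u\bar v')}_{E^\rho}\lesssim\norm\psi_{\mathcal X^{1/2}}\norm{\psi'}_{\mathcal X^{1/2}}\qquad\text{for }\rho<\tfrac12+2(\tfrac12-\sigma)^2 .
\end{equation}
For $r>\frac12$ we have $q_\lambda,q'_\lambda\le\lambda^\sigma c_\lambda$ with $\norm c_{\ell^2}\lesssim1$, after normalization. Lemma \ref{L4} then bounds $\nu^{-\sigma}\norm{P_\nu\cK(u\bar v')}_E$ by $\sum_{\lambda\approx\nu}c_\lambda+\nu^{\sigma-1/2}$, which lies in $\ell^2$. As $r\le1-\sigma$, \eqref{Er} follows.

Now suppose $\cD\psi=-iM\gamma^0\psi+i\phi\gamma^0\psi'$. By Lemma \ref{L1}, \eqref{prod}, \eqref{fixed} and, if $r>\frac12$, the product law $H^r\cdot H^{-\sigma}\subset H^{-\sigma}$,
$$\norm\psi_{\mathcal X^r}\lesssim\norm{\psi(0)}_{H^{-\sigma}}+T^{1/2}\norm\phi_{E^r}\norm{\psi'}_{X_1}.$$
Expressing $\phi$ through $\psi$ and using \eqref{Er}, we get a contraction in $\mathcal X^r$ for small $T$. This proves:

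\begin{corollary}\label{C1}
The local existence time in $\mathcal H^{s,r}$ is bounded below in terms of the norm of the data. On that time interval the flow is Lipschitz on bounded sets.
\end{corollary}

In particular, the solutions are limits of smooth solutions, so they agree with those of \cite{MNT}.

\section{Almost conservation law}

Put $\norm{\psi_0}_{(N)}^2=\sum_\lambda\lambda^{-2\sigma}\norm{P_\lambda\psi_0}_{L^2}^2$. In the notation of \cite{T}, this is comparable to $N^{-2\sigma}\norm{I\psi_0}_{L^2}^2$. By dominated convergence,
\begin{equation}\label{small}
\lim_{N\to\infty}\norm{\psi_0}_{(N)}=0,\quad\text{uniformly on compact subsets of }H^{-\sigma}.
\end{equation}

\begin{lemma}\label{L6}
There is $c_0\in(0,1)$, independent of $N$, such that any smooth solution of \eqref{DKG2} with $\norm\phi_{Y_N}\le c_0$ satisfies $\norm\psi_{X_N}\lesssim\norm{\psi_0}_{(N)}$.
\end{lemma}
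\begin{proof}
We have $\cD\psi_\lambda=iW\gamma^0\psi_\lambda+i[P_\lambda,\phi]\gamma^0\psi$. Lemma \ref{L1} and \eqref{comm} give $\norm\psi_{X_N}\lesssim\norm{\psi_0}_{(N)}+\norm\phi_{Y_N}\norm\psi_{X_N}$, and the last term can be absorbed.
\end{proof}

Note that the size of $\phi_N$ plays no role in this lemma; only its derivative enters.

\section{Proof of Theorem \ref{main}}

The hypothesis on $s$ says that $4\sigma^2+\sigma\le1$. Let $T=1$. By Corollary \ref{C1}, time translation and time reversal, it suffices to bound smooth solutions in $L^\infty([0,1];\mathcal H^{s,r})$, uniformly for data in a precompact subset of $\mathcal H^{s,r}$.

Let $N$ be large and put $K=N^{\max(2\sigma,1/2)}$. Then $M\le K\le N$ and
\begin{equation}\label{threshold}
N^{\sigma-1}K^{2\sigma}\le1.
\end{equation}
Suppose that a smooth solution satisfies
\begin{equation}\label{boot}
\norm\phi_{Y_N}\le c_0,\qquad\norm{\phi_N}_{L^\infty}\le K.
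\end{equation}
Write $B=\norm{\psi_0}_{(N)}$. By Lemma \ref{L6} and \eqref{fixed},
\begin{equation}\label{pq}
\norm\psi_{X_N}\lesssim B,\qquad q_\lambda\lesssim BK_\lambda\lambda^\sigma .
\end{equation}
Split $\phi=\phi^{(0)}+2\re\cK(u\bar v)$, where $\phi^{(0)}$ is the free Klein-Gordon wave. Lemmas \ref{L2} and \ref{L5}, together with \eqref{threshold}, give
$$\norm\phi_{Y_N}\lesssim N^{-\sigma}\norm{\phi[0]}_{H^\sigma}+B^2,\qquad
\norm{\phi_N}_{L^\infty}\lesssim N^{1/2-\sigma}\norm{\phi[0]}_{H^\sigma}+B^2N^{2\sigma}.$$
By \eqref{small} we can fix $N$ so large that these bounds improve \eqref{boot} by a factor $\frac12$. The same $N$ works if the data are multiplied by $\vartheta\in[0,1]$. The norms in \eqref{boot} are continuous in $\vartheta$ and vanish at $\vartheta=0$. Hence \eqref{boot} and \eqref{pq} hold for $\vartheta=1$.

From now on constants may depend on $N$. By \eqref{pq}, $\psi$ is bounded in $\mathcal X^{1/2}$, and in particular in $L^\infty_tH^s$. By \eqref{Erho}, $\cK(u\bar v)$ is bounded in $E^\rho$ for some $\rho>\frac12$. This finishes the proof if $r\le\frac12$. If $r>\frac12$, it shows that $\phi$ is bounded in $L^\infty_tH^{\min(r,\rho)}$. The Dirac equation then bounds $\psi$ in $\mathcal X^r$, and \eqref{Er} bounds $\phi$ in $E^r$. \qed

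\section{Proof of Theorem \ref{blow}}

In the rest of the paper $\eta=\frac12-\sigma\le10^{-3}$.

\subsection{Null coordinates and rescaling}
Let $\alpha=(t+x)/2$ and $\beta=(t-x)/2$, so that $D_+=\partial_\alpha$ and $D_-=\partial_\beta$. We take $\phi_0,\phi_1$ supported in $x>0$ and
$$\psi_0(x)=(u_{\rm in}(-x/2),0),$$
where the \emph{incoming wave} $u_{\rm in}(\beta)$ is supported in $0<\beta<1$. On $\{\alpha\ge-1,\ 0\le\beta\le1,\ t<0\}$ we redefine $\phi=v=W=0$ and $u=u_{\rm in}$. Then \eqref{DKG2} holds in the whole strip $\{\alpha\ge-1,\ 0\le\beta\le1\}$, with $W=\phi-M1_{t>0}$. On the left edge of the strip, $\phi=0$ and $u=u_{\rm in}$.

The \emph{state} at height $\beta_0$ is the pair $(g,h)=(\phi,v)(\cdot,\beta_0)$. It does not depend on the values of $u_{\rm in}$ above $\beta_0$. We shall therefore choose $u_{\rm in}$ on successive intervals.

Given $K$, $\ell$, $\alpha_0\ge\ell$, $\beta_0$ and a sign, we rescale by
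$$\alpha=\alpha_0+\ell\tilde\alpha,\quad\beta=\beta_0+\frac{\tilde\beta}{K^2\ell},\quad
\phi=\pm K\tilde\phi,\quad u=K^2\ell^{1/2}\tilde u,\quad v=\pm K\ell^{-1/2}\tilde v.$$
Under this change,
\begin{equation}\label{scale}
\norm{u_{\rm in}}_{\dot H^{-\sigma}}=K^{2\eta}\ell^{-\sigma}\norm{\tilde u_{\rm in}}_{\dot H^{-\sigma}},\qquad\norm h_{L^2}=K\norm{\tilde h}_{L^2}.
\end{equation}
Dropping the tildes, the equations are
\begin{equation}\label{resc}
u_\alpha=iWv,\qquad v_\beta=iWu,\qquad\phi_{\alpha\beta}=2\re(u\bar v)-m^2K^{-2}\phi .
\end{equation}
Here $|W-\phi|\le M/K$, and $W-\phi$ is constant for $\alpha\ge-1$.

We consider only $\alpha\in J=[\alpha_-,2]$, where $\alpha_-$ is the left edge. Write
$$\norm g_*=\norm{g'}_{L^2(J)},\qquad\cA_zg(\alpha)=1_{\alpha>z}\int_z^\alpha g,\qquad\cA=\cA_{\alpha_-}.$$
The parameters are tied to $K$ by
$$K=R^{100},\qquad R=\eps^{-10},\qquad H=\eps^{-a},\qquad\Lambda=\eps^2R^{-50},\qquad Q=\eps\Lambda/2,$$
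where $a>0$ is a small absolute constant.

The key lemma says that, at a small cost in $\dot H^{-\sigma}$, we can apply $1\pm\eps\cA_z$ to $g$ at a zero $z$ of $g$. It is proved in Section 7.

\begin{lemma}\label{step}
There are absolute constants $a,C_*>0$ such that the following holds for all large $K$. Let $(g,h)$ be a state at height $0$ with
$$|J|\le H,\qquad\norm g_*\le H,\qquad\norm h_{L^2}\le\eps^{1/4}Q^{1/2}.$$
Let $z\in[-\frac12,\frac32]$ satisfy $g(z)=0$ and $|\cA g(z)|\ge1$. Let $H^{-1}\le\theta\le1$ and put $\mu=|\{\alpha\in[-1,2]:|g(\alpha)|<\theta\}|$.

Then for either sign there are $w_*\in[1,R^{101}]$ and $u_{\rm in}\in C_c^\infty(0,w_*)$, with $\norm{u_{\rm in}}_{\dot H^{-\sigma}}\lesssim R^{-1/2}K^\eta$, such that $|\phi-g|\le\eps^{1/2}$ on $J\times[0,w_*]$ and the state $(g_1,h_1)$ at height $w_*$ satisfies
\begin{align}
\norm{g_1-g\mp\eps\cA_zg}_*&\le\eps^{6/5},\label{stepg}\\
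\norm{h_1}_{L^2}&\le(1+C_*\eps\mu^{1/2})\norm h_{L^2}+\eps^{7/5}Q^{1/2}.\label{steph}
\end{align}
\end{lemma}

\subsection{The model evolution}\label{model}
Let $\theta_0>0$ be a small absolute constant. Let $\Gamma_0$ be a function on $[-1,2]$ with $\Gamma_0(0)=0$ and $|\Gamma_0'-1|\le\theta_0$. Let $B$ be large, and put $\tau_1=j^2/4$, where $j=3.83\ldots$ is the first positive zero of the Bessel function $J_1$. We define $\Gamma_\tau$, for $0\le\tau\le\tau_1+3B$, in three phases.

First solve $\partial_\tau\Gamma=-\cA_0\Gamma$ for a time $\tau_1$, and call the result $\gamma$. If $\Gamma_0=\alpha$, then $\gamma=(\alpha/\tau_1)^{1/2}J_1(j\sqrt\alpha)$ on $[0,2]$. The next zero of $J_1$ exceeds $7$, so the only zeros of this function are simple ones at $0$ and $1$. In general $\gamma'$ differs from the derivative of this function by $O(\theta_0)$. Hence there is $z_1\in[0.9,1.1]$ such that $\gamma$ is comparable to $\alpha(z_1-\alpha)$ on $[0,2]$. Let $\gamma_\pm\ge0$ be the positive and negative parts of $\gamma1_{[0,2]}$.

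Next solve $\partial_\tau\Gamma=\cA_{z_1}\Gamma$ for a time $2B$. Finally solve $\partial_\tau\Gamma=\cA_0\Gamma$ for a time $B$. In each phase $\Gamma_\tau$ crosses zero transversally at the base point, $0$ or $z_1$, of the operator in use. The final profile on $[0,2]$ is
$$\Gamma=e^{B\cA_0}\gamma_+-e^{3B\cA_0}\gamma_-.$$

Let $E_B(\alpha)=\sum_n(B\alpha)^n/n!^2$, so that $E_B^{(k)}(\alpha)=(B/\alpha)^{k/2}I_k(2\sqrt{B\alpha})$. Define the one-sided convolutions $F_k^+=E_B^{(k)}*\gamma_+$ and $F_k^-=E_{3B}^{(k)}*\gamma_-$. They are increasing in $\alpha$, and
$$\cA_0\Gamma=F_0^+-F_0^-,\qquad\Gamma=F_1^+-F_1^-+O(1),\qquad\Gamma'=F_2^+-F_2^-+O(B).$$
Also $(F_k^\pm)'=F_{k+1}^\pm+O(B^k)$.

Recall that $I_k(y)\sim e^y/\sqrt{2\pi y}$ as $y\to\infty$. For $\alpha\in[\frac54,2]$ and $B\to\infty$, the convolutions are therefore dominated by the points within $B^{-1/4}$ of $0$ and of $z_1$, respectively. Put $\alpha^+=\alpha$, $\alpha^-=\alpha-z_1$, $B^+=B$ and $B^-=3B$. Then for $k\le2$, uniformly in $\Gamma_0$,
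$$\log F_k^\pm=2\sqrt{B^\pm\alpha^\pm}+O(\log B),\qquad F_{k+1}^\pm=(1+o(1))\sqrt{B^\pm/\alpha^\pm}\,F_k^\pm.$$

It follows that $\Gamma$ has a zero $\alpha_*=\frac32z_1+o(1)$. Put
$$p=\sqrt{B/\alpha_*},\qquad F=F_1^+(\alpha_*),\qquad\ell_1=\frac{\theta_0}{100p},\qquad\kappa=2pF\ell_1 .$$
At $\alpha_*$ the two logarithmic derivatives are $(1+o(1))p$ and $(3+o(1))p$. For large $B$ we conclude that $e^{2\sqrt B}\le\kappa\le e^{3\sqrt B}$ and
\begin{equation}\label{Gam}
\begin{aligned}
&|\Gamma'/(2pF)+1|\le\theta_0/2&&\text{on }[\alpha_*-3\ell_1,\alpha_*+3\ell_1],\\
&|\Gamma|\lesssim F,\quad|\Gamma'|\lesssim pF&&\text{on }[0,\alpha_*+3\ell_1],\\
&\cA_0\Gamma(\alpha_*)\ge F/(2p).
\end{aligned}
\end{equation}

Fix a large $B$. For $\alpha\ne0,z_1$, the function $\tau\mapsto\Gamma_\tau(\alpha)$ is analytic in each phase and nonzero at the start of that phase. So its zeros form a null set in the $(\alpha,\tau)$ plane. The possible $\Gamma_0$ form a compact subset of $C[-1,2]$, and $\Gamma_\tau$ depends continuously on $\Gamma_0$. We can therefore fix $\theta=\theta(B)>0$ such that, for every $\Gamma_0$,
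\begin{equation}\label{meas}
C_*\int_0^{\tau_1+3B}\bigl|\{\alpha:|\Gamma_\tau(\alpha)|\le3\theta\}\bigr|^{1/2}d\tau\le\tfrac12 .
\end{equation}

\subsection{One cycle}
Let $\delta>0$ be small, depending on $B$ and $\theta$. We call a state \emph{admissible} at size $K$ if, after a rescaling with that value of $K$, it satisfies:
\begin{itemize}
\item[(A1)] $g(0)=0$, and $g'=1+\rho+e$ on $[-1,2]$ with $\norm\rho_{L^\infty}\le\theta_0$ and $\norm e_{L^2}\le\delta$;
\item[(A2)] $|\cA g(0)|\ge10$, \ $\norm g_*+\norm g_{L^1(J)}\le B$, \ and $|J|\le H$;
\item[(A3)] $\norm h_{L^2}\le\frac14\eps^{1/4}Q^{1/2}$.
\end{itemize}

\begin{lemma}\label{cycle}
Let $K$ be large, and suppose that the state at height $\beta_0\le\frac12$ is admissible at size $K$. Then there is a smooth incoming wave which leads to a state admissible at size $\kappa K\ge2K$. In the original variables:
\begin{itemize}
\item the new height is at most $\beta_0+K^{-1/2}$, and the new interval $J$ lies in the old one;
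\item the incoming wave is supported between the two heights and has $\dot H^{-\sigma}$ norm at most $\eps^{1/2}$;
\item $\iint|\phi|^4\gtrsim K^2$ over the part of $\{t>0\}$ above the old $J$ between the two heights.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma_0=\int_0^\alpha(1+\rho)$. We follow the three phases of Section \ref{model} with step $\eps$. At each step we apply Lemma \ref{step}, with the sign of the current phase, at a zero of the current $g$ near the base point. There are at most $C_B/\eps$ steps. Below, $o(1)$ refers to $K\to\infty$.

Let $g_n$ be the field after $n$ steps, and let $\Delta_n=g_n-\Gamma_{n\eps}$ on $[-1,2]$. We show by induction that $\norm{\Delta_n}_{H^1}\le C_B\delta$ and that Lemma \ref{step} applies at each step.

By transversality, $g_n$ has a zero $z'$ within $C_B\norm{\Delta_n}_{H^1}$ of the base point $z$. Hence
$$\norm{\cA_{z'}g_n-\cA_z\Gamma_{n\eps}}_{H^1}\le C_B\norm{\Delta_n}_{H^1}.$$
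The errors in \eqref{stepg} and the discretization errors add up to at most $C_BH\eps^{1/5}=o(1)$. So the discrete Gronwall inequality gives the bound on $\Delta_n$. To the left of $-1$, the total change of $g$ is $o(1)$, both in $L^1$ and for the derivative in $L^2$. Thus $\norm{g_n}_*\le H$. Also $|\cA g_n(z')|\ge1$, because $\int\gamma_+\le2$.

If $\delta$ is small, then $|g_n(\alpha)|<\theta$ implies $|\Gamma_\tau(\alpha)|\le3\theta$ for $|\tau-n\eps|\le C\eps$. So \eqref{steph}, \eqref{meas} and (A3) give, at every step,
$$\norm h_{L^2}\le2\bigl(\tfrac14\eps^{1/4}+C_B\eps^{2/5}\bigr)Q^{1/2}\le\eps^{1/4}Q^{1/2}.$$
This closes the induction.

Let $\hat g$ be the final field. On $[\frac54,2]$, which lies to the right of all base points, \eqref{stepg} gives
$$\hat g'=\Gamma'+\sum_n\pm\eps\Delta_n+e+o_{L^2}(1).$$
The sum is bounded by $C_B\delta$ in $L^\infty$. For small $\delta$, the function $\hat g$ has a zero $\alpha_1$ within $\min(\ell_1,C_B\delta)$ of $\alpha_*$. The new rescaled field is $-\kappa^{-1}\hat g(\alpha_1+\ell_1\alpha)$. We check that it is admissible.

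Condition (A1) follows from the first line of \eqref{Gam}. The sum is put into the new $\rho$, and the new $e$ has norm at most $2\delta\ell_1^{1/2}/\kappa\le\delta$.

For (A2), the part of $J$ where $\alpha<0$ contributes $O(B/(\kappa\ell_1))$, which is negligible. By \eqref{Gam}, the new value of $|\cA g(0)|$ is at least $(5p^2\ell_1^2)^{-1}\ge10$, and the two new norms are $O(B^{1/2})$. The length $|J|$ grows at most by the factor $\ell_1^{-1}$. For large $B$ this is less than $\kappa^{a/1000}$, the factor by which $H$ grows.

For (A3), note that $\norm h_{L^2}$ is divided by $\kappa$, by \eqref{scale}. The quantity $\eps^{1/4}Q^{1/2}$ is a constant times $K^{-0.25175}$, so it is divided by less than $\kappa/4$.

It remains to return to the original variables. We have $\ell^{-1}\le|J|\le H$. The total height is at most $C_B\eps^{-1}R^{101}HK^{-2}\le K^{-1/2}$. By \eqref{scale} and $\eta\le10^{-3}$, the incoming wave has norm at most
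$$C_B\,\eps^{-1}HR^{-1/2}K^{3\eta}\le C_BH\eps\le\eps^{1/2}.$$
During the first step $|\phi|\ge\frac12$ on $[1,2]\times[0,1]$ in the rescaled variables, which gives the last assertion.
\end{proof}

\subsection{Conclusion}
Choose $\chi_0\in C_c^\infty(-6,3)$ with $\chi_0(\alpha)=\alpha$ on $[-5,2]$ and $\chi_0\le0$ for $\alpha\le0$. For small $\ell$ and large $K$, let
$$\phi_0(x)=K\chi_0\Bigl(\frac{x}{2\ell}-7\Bigr),\qquad\phi_1=\phi_0'.$$
For $\beta\le0$ we have $\psi=0$, and $\phi$ is a free Klein-Gordon wave. At height $0$, the rescaling with $\alpha_0=7\ell$ gives $h=0$ and $g=\chi_0+O(\ell^2)$ in $C^1$, with $g=0$ for $\alpha\le-7$. We move $\alpha_0$ slightly to the zero of $g$. This state is admissible if $\ell$ is small and $K$ is then taken large.

Now apply Lemma \ref{cycle} infinitely often. The sizes satisfy $K_n\ge2^nK$, so the heights converge, and the incoming waves form an absolutely convergent series in $H^{-\sigma}$. Its sum defines $\psi_0$. Taking $\ell$ small and $K$ large, we can make $\norm{\psi_0}_{H^s}$ as small as we like. We can also arrange that all cycles take place before any prescribed time $T_1>0$.

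The smooth solution whose data contain only the first $n+1$ waves satisfies
$$\norm\phi_{L^4([0,T_1]\times\R)}^4\gtrsim K_n^2\to\infty.$$
Suppose the solution with data $(\psi_0,\phi_0,\phi_1)$ belonged to $C([0,T_1];\mathcal H^{s,r})$. By Corollary \ref{C1}, these smooth solutions would converge to it in that space. Since $r\ge\frac14$, we have $H^r\subset L^4$, which is a contradiction. \qed

\section{Proof of Lemma \ref{step}}

We write $X\la Y$, or $X=\tO(Y)$, if $|X|\le CH^{k}Y$ with $k$ absolute. At the end we choose $a$ so small that all these factors are below $\eps^{-1/100}$. Some of the incoming waves below have jumps. The arguments are unaffected by sufficiently small $L^2$ perturbations of them, so they may be replaced by $C_c^\infty$ functions. We translate $\beta$ freely.

\subsection{Estimates on rectangles}
On a rectangle of width $d'$ and height $w'$, redefine
$$\norm\psi_S=\sup_\alpha\norm u_{L^2_\beta}+\sup_\beta\norm v_{L^2_\alpha}.$$
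The \emph{data} of $\psi$ are $u$ on the left side and $v$ on the bottom side. As in Lemma \ref{L1},
\begin{equation}\label{R1}
\norm{u\bar v'}_{L^2_\beta L^1_\alpha}\le d'^{1/2}\norm\psi_S\norm{\psi'}_S,\qquad
\norm{u\bar v'}_{L^2_\alpha L^1_\beta}\le w'^{1/2}\norm\psi_S\norm{\psi'}_S .
\end{equation}
Moreover, if $\cD\psi=iW\gamma^0\psi+f\gamma^0\psi'+(0,G)$ with $W$ real, then
\begin{equation}\label{R2}
\begin{split}
\norm\psi_S\lesssim{}&\norm{\text{data}}_{L^2}+\norm G_{L^1_\beta L^2_\alpha}\\
&+\min\bigl(d'^{1/2}\norm f_{L^2_\beta L^\infty_\alpha},\,w'^{1/2}\norm f_{L^2_\alpha L^\infty_\beta}\bigr)\norm{\psi'}_S .
\end{split}
\end{equation}
If there are no sources and $u=0$ on the left side, then $\norm{v(\cdot,\beta)}_{L^2}$ is nonincreasing in $\beta$.

We shall use the parameters
$$d=R^{-20},\quad b=R^{-15},\quad w_0=R^{45},\quad w_1=\eps^{-2}\Lambda^{-1},\quad w_2=H^4\Lambda^{-2},\quad w=Hw_2 .$$
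Consider \eqref{resc} on $J\times[0,w']$ with $w'\le w$. Suppose that the Dirac data have charge $\lesssim Q$ and that $\norm{\phi(\cdot,0)}_*\la1$. Then \eqref{R1} and \eqref{R2} give
\begin{equation}\label{R3}
\norm{\phi_\beta}_{L^2_\beta L^\infty_\alpha}\la Q,\qquad\norm{\phi_\alpha-\phi_\alpha(\cdot,0)}_{L^2_\alpha L^\infty_\beta}\la Qw'^{1/2}\la\eps .
\end{equation}
The mass term contributes only $\tO(R^{-140})$ and $\tO(R^{-140}w'^{1/2})$ to these two norms. We omit it in Sections \ref{prep}--\ref{last}.

\subsection{Making a jump in the field}
\begin{lemma}\label{kick}
Let $\norm g_*+\norm h_{L^2}\la1$ and $|\tau|\le10/R$. There is an incoming wave, on an interval of length at most $1$ and with $\dot H^{-\sigma}$ norm $\lesssim R^{-1/2}K^\eta$, which leads to a state $(g_1,h_1)$ with
$$\norm{g_1-e^{\tau\cA}g}_*\la R^{-30},\qquad\norm{h_1-h}_{L^2}\la R^{-1}\norm h_{L^2}+R^{-30}.$$
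During this interval $|\phi-g|\la R^{-1}$.
\end{lemma}
\begin{proof}
Let $n=\lceil R^{60}\rceil$, and define $c\ge0$ and a sign by $\tau=\pm4\pi nc^2$. Take $u_{\rm in}=cKe^{\pm iK\beta}$ on $[0,2\pi n/K]$. Interpolation between $L^2$ and $\dot H^{-1}$ gives $\norm{u_{\rm in}}_{\dot H^{-\sigma}}^2\lesssim|\tau|K^{2\eta}$.

We have $u=u_{\rm in}+i\cA(Wv)$. In the variable $y=K\beta$, the pair $(\phi_\alpha,v)$ therefore solves an ODE in $L^2(J)\times L^2(J)$. As long as its norm is $\tO(1)$, this ODE reads
$$\partial_yv=ice^{\pm iy}\phi+\tO(K^{-1}),\qquad\partial_y\phi_\alpha=2c\re(e^{\pm iy}\bar v)+\tO(K^{-1}).$$
Consider one period $0\le y\le2\pi$, starting from $(g,h)$. With $\varrho=c^2+K^{-1}$,
$$v=h\pm c(e^{\pm iy}-1)g+\tO(\varrho),\qquad\phi_\alpha=g'+\tO(c\norm h_{L^2}+\varrho).$$
Insert these into the ODE and use $\int_0^{2\pi}e^{\pm iy}dy=0$. At $y=2\pi$ we obtain
$$\phi_\alpha=g'\pm4\pi c^2g+\tO(c^3+K^{-1}),\qquad v=h+\tO(c^2\norm h_{L^2}+c^3+K^{-1}).$$
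Now iterate $n$ times, noting that $nc^2\le R^{-1}$ and $n(c^3+K^{-1})\lesssim R^{-30}$.
\end{proof}

\subsection{Slowing down a packet}\label{prep}
Since $g(z)=0$, we have $|g|\le R^{-1}$ on $[z,z+(RH)^{-2}]$. By the pigeonhole principle, this interval contains an interval $I=[z_*-d,z_*]$ with $\int_I|g'|^2\la R^2d$. The oscillation of $g$ on $I$ is then $\tO(R^{-19})$. Also $|\cA g(z_*)|\ge\frac12$. So Lemma \ref{kick} and the intermediate value theorem allow us to move $g(z_*)$ to any value in $[-R^{-1},R^{-1}]$, up to $\tO(R^{-30})$. The oscillation on $I$ remains $\tO(R^{-19})$.

Let $\lambda=\pm\Lambda$, with the sign in Lemma \ref{step}. Fix a real $\chi\in C_c^\infty(0,1)$ with $\norm\chi_{L^2}=1$, and let $A(\beta)=(Q/w_1)^{1/2}\chi(\beta/w_1)$. For $\alpha\in I$ and $\beta\ge0$ define
$$u^\sharp=e^{i\vartheta}A(\beta'),\qquad v^\sharp=\frac b\lambda e^{i\vartheta}\Bigl(A+\frac i\lambda A'\Bigr)(\beta'),$$
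where $\vartheta=\lambda\beta+b^2(\alpha-z_*)/\lambda$ and $\beta'=\beta+w_1(z_*-\alpha)/d$. This spinor $\psi^\sharp$ vanishes near $\alpha=z_*-d$ and for $\beta\ge w_1$. Since $b^2d=\Lambda^2w_1$, it satisfies $\norm{\psi^\sharp}_S\lesssim Q^{1/2}$ and
\begin{equation}\label{parax}
u^\sharp_\alpha=ibv^\sharp,\qquad v^\sharp_\beta=ibu^\sharp+\frac{ib}{\lambda^2}e^{i\vartheta}A''(\beta').
\end{equation}
The last term has $L^1_\beta L^2_\alpha$ norm $\lesssim\eps^2Q^{1/2}$. The function $h_*=v^\sharp(\cdot,0)$ belongs to $C_c^\infty(I)$, and
$$\norm{h_*}_{L^2}\lesssim Q^{1/2},\qquad\norm{h_*'}_{L^2}\lesssim\eps^{-2}R^{20}Q^{1/2}.$$

We claim that we can reach a state $(g^+,h_*+h^\flat)$ with
\begin{equation}\label{ready}
\begin{gathered}
\norm{g^+-g}_*\la R^{-1},\qquad\sup_I|g^+-b|\la R^{-19},\\
\norm{h^\flat}_{L^2}\le\norm h_{L^2}+\tO(\eps^3Q^{1/2}).
\end{gathered}
\end{equation}

First use Lemma \ref{kick} to pass to a field $g^-$ equal to $R^{-1}+\tO(R^{-19})$ on $I$. Let $\tilde g=R^{-1}$ on $I$ and $\tilde g=g^-$ elsewhere, and put $\xi(\alpha)=\int_{z_*}^\alpha\tilde g^2$. In the quadrant $\xi,\beta\le0$, solve
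$$U_\xi=iV,\quad V_\beta=iU,\qquad U(0,\beta)=0,\quad V(\xi,0)=Rh_*(z_*+R^2\xi).$$
Set $\tilde\psi=(U,\tilde gV)(\xi(\alpha),\beta)$ for $\alpha\le z_*$ and $\tilde\psi=0$ for $\alpha>z_*$. Then $\cD\tilde\psi=i\tilde g\gamma^0\tilde\psi$ and $\tilde v(\cdot,0)=h_*$, so $\norm{\tilde\psi}_S\lesssim Q^{1/2}$.

Conservation of charge for $(U_\xi,V_\xi)=(iV,V_\xi)$ gives
\begin{equation}\label{V}
\sup_\xi\norm{V(\xi,\cdot)}_{L^2}^2\le\norm{V_\xi(\cdot,0)}_{L^2}^2\lesssim\eps^{-4}R^{44}Q=\eps^6w_0Q .
\end{equation}
Thus $\iint|\tilde v|^2\la\eps^6w_0Q$. Since $\frac d{d\beta}\norm{\tilde v(\cdot,\beta)}_{L^2}^2=|\tilde u(\alpha_-,\beta)|^2\ge0$, it follows that
$$\norm{\tilde v(\cdot,-w_0)}_{L^2}+\norm{\tilde u(\alpha_-,\cdot)}_{L^2(\beta<-w_0/2)}\la\eps^3Q^{1/2}.$$

On $[-w_0,0]$ we now send in the wave
$$u_{\rm in}=-i\partial_\beta\bigl[\zeta(\beta)V(\xi(\alpha_-),\beta)\bigr],$$
where $\zeta(-w_0)=0$, $\zeta=1$ on $[-w_0/2,0]$, and $|\zeta'|\lesssim w_0^{-1}$. It differs from $\tilde u(\alpha_-,\cdot)$ by $\tO(\eps^3Q^{1/2})$ in $L^2$. The function in brackets vanishes at both endpoints, so \eqref{V} and interpolation give $\norm{u_{\rm in}}_{\dot H^{-\sigma}}\lesssim R^{-14}$.

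By \eqref{R3}, the field changes by $\tO(R^{-27})$ during this interval, and
$$w_0^{1/2}\norm{W-\tilde g}_{L^2_\alpha L^\infty_\beta}\la w_0^{1/2}\bigl(Qw_0^{1/2}+R^{-19}d^{1/2}+K^{-1}\bigr)\la R^{-5}.$$
With $W$ regarded as given, the Dirac equation is linear. By \eqref{R2}, the solution generated by $u_{\rm in}$ is within $\tO(\eps^3Q^{1/2})$ of $\tilde\psi$. For the solution generated by the bottom data, the norm of $v$ does not increase.

A second application of Lemma \ref{kick} lowers the field on $I$ to $b+\tO(R^{-19})$. This proves \eqref{ready}.

\subsection{Frequency localization}
Starting from \eqref{ready}, we let the solution evolve on $J\times[0,w]$ with $u_{\rm in}=0$. The state at height $w$ will be $(g_1,h_1)$. By \eqref{R3},
\begin{equation}\label{Wg}
|W-g|\la\eps\ \text{ everywhere},\qquad|W-b|\la R^{-19}\ \text{ on }I\times[0,w_1].
\end{equation}
The assertions of Lemma \ref{step} about $w_*$, $u_{\rm in}$ and $|\phi-g|$ are now clear. It remains to prove \eqref{stepg} and \eqref{steph}.

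Extend $\psi^\sharp$ by zero to the left of $I$. For $\alpha\ge z_*$, let it be the solution of $\cD\psi^\sharp=iW\gamma^0\psi^\sharp$ with $u^\sharp(z_*,\beta)=e^{i\lambda\beta}A(\beta)$ and $v^\sharp(\cdot,0)=0$. Put $\psi^\flat=\psi-\psi^\sharp$ and $\omega=\norm{\psi^\flat}_S$. We have $R^{-19}(dw_1)^{1/2}\le\eps^2$, so \eqref{R2}, \eqref{parax}, \eqref{ready} and \eqref{Wg} give
\begin{equation}\label{flat}
\begin{gathered}
\norm{v^\flat(\cdot,w)}_{L^2}\le\norm h_{L^2}+\tO(\eps^2Q^{1/2}),\\
\omega\lesssim\norm h_{L^2}+\tO(\eps^2Q^{1/2})\lesssim\eps^{1/4}Q^{1/2}.
\end{gathered}
\end{equation}

From now on, norms are taken over $\alpha\in[z_*,2]$ unless stated otherwise. For $\beta<0$ we set $\psi^\sharp=\psi^\flat=0$ and $W=W(\cdot,0)$. This is harmless because $\psi^\sharp$ vanishes near $\beta=0$. Let
$$\cL=\partial_\beta-i\lambda,\qquad y=\pi/\Lambda,\qquad\cT f(\beta)=f(\beta-y).$$
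Then $|(1+\cT)f|\le\int_{\beta-y}^\beta|\cL f|$.

The spinor $\cL\psi^\sharp$ solves the Dirac equation with source $iW_\beta\gamma^0\psi^\sharp$ and data of size $\eps^2\Lambda Q^{1/2}$. By \eqref{R2} and \eqref{R3},
\begin{equation}\label{first}
\norm{\cL\psi^\sharp}_S\la\eps\Lambda Q^{1/2},\qquad\norm{(1+\cT)\psi^\sharp}_S\la\eps Q^{1/2}.
\end{equation}
We have $\norm{u^\sharp}_{L^\infty}^2\le2\norm{\psi^\sharp}_S\norm{\cL\psi^\sharp}_S$ and $\lambda v^\sharp=Wu^\sharp+i\cL v^\sharp$. Together with \eqref{Wg} and $w^{1/2}\la\Lambda^{-1}$, this gives
\begin{equation}\label{polar}
\norm{u^\sharp}_{L^\infty}\la(\eps\Lambda Q)^{1/2},\qquad\norm{\lambda v^\sharp-gu^\sharp}_{L^2_{\alpha,\beta}}\la\eps Q^{1/2}.
\end{equation}

To prove \eqref{steph} we need a second-order version of \eqref{first}. It rests on the estimate
\begin{equation}\label{key}
\norm{(1-\cT)W_\beta}_{L^2_\beta L^\infty_\alpha}\lesssim\mu^{1/2}Q^{1/2}\omega+\tO(\eps^{1/2}Q),
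\end{equation}
where the constant in the first term is absolute.

To prove \eqref{key}, insert $\psi=\psi^\sharp+\psi^\flat$ into $W_\beta=2\re\cA(u\bar v)$ and use \eqref{R1}. The term $u^\flat\bar v^\flat$ contributes $\tO(\omega^2)=\tO(\eps^{1/2}Q)$. The other terms contribute $O(d^{1/2}Q)$ on $I$ and vanish to the left of $I$. For $\alpha\ge z_*$,
$$(1-\cT)(u^\sharp\bar v^\sharp)=\bigl((1+\cT)u^\sharp\bigr)\bar v^\sharp-(\cT u^\sharp)(1+\cT)\bar v^\sharp,$$
which contributes $\tO(\eps Q)$ by \eqref{first}.

There remains the real part of $X=u^\sharp\bar v^\flat+v^\sharp\bar u^\flat$. Let $\Pi=u^\sharp\bar u^\flat$. The Dirac equation gives
\begin{equation}\label{Pi}
\Pi_\alpha=iW(v^\sharp\bar u^\flat-u^\sharp\bar v^\flat)=-\partial_\beta(v^\sharp\bar v^\flat).
\end{equation}
Let $f=g/\max(g^2,\theta^2)$. Then $0\le fg\le1$, we have $fg=1$ outside a set of measure $\mu$, and $\norm f_{L^\infty}+\norm{f'}_{L^1}\la1$. By \eqref{Pi},
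$$X=(1-fg)X-if\Pi_\alpha+2\lambda fv^\sharp\bar v^\flat+\mathcal E,$$
where
$$\mathcal E=f(g-W)(v^\sharp\bar u^\flat-u^\sharp\bar v^\flat)+2f(gu^\sharp-\lambda v^\sharp)\bar v^\flat .$$
In $L^2_\beta L^1_\alpha$, the term $(1-fg)X$ is $O(\mu^{1/2}Q^{1/2}\omega)$, by the proof of \eqref{R1}. In the same norm $\mathcal E$ is $\tO(\eps Q)$, by \eqref{Wg} and \eqref{polar}.

For the two middle terms, \eqref{Pi} gives $(1-\cT)(\lambda v^\sharp\bar v^\flat)=-\lambda\int_{\beta-y}^\beta\Pi_\alpha$, and $|\lambda|y=\pi$. After an integration by parts in $\alpha$, both terms therefore contribute $\tO(\norm\Pi_{L^2_\beta L^\infty_\alpha})$. Now
$$\norm{u^\flat}_{L^2_\beta L^\infty_\alpha}^2\le\omega^2+2\norm{u^\flat}_{L^2_{\alpha,\beta}}\norm{Wv^\flat}_{L^2_{\alpha,\beta}}\la w^{1/2}\omega^2\la\Lambda^{-1}\omega^2 .$$
With \eqref{polar}, this gives $\norm\Pi_{L^2_\beta L^\infty_\alpha}\la\eps^{1/2}Q^{1/2}\omega$, and \eqref{key} follows.

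Let $\Psi=(\Psi_1,\Psi_2)=(1+\cT)^2\psi^\sharp$. It solves the Dirac equation with potential $W$, data of size $O(\eps^4Q^{1/2})$, and source
$$i\gamma^0\Bigl[(\cT^2W-W)\,\cT(1+\cT)\psi^\sharp-\bigl((1-\cT)^2W\bigr)\cT\psi^\sharp\Bigr].$$
In $L^2_\beta L^\infty_\alpha$, the first coefficient is $\tO(yQ)=\tO(\eps)$, and the second is at most $y$ times the left side of \eqref{key}. So \eqref{R2} and \eqref{first} give
\begin{equation}\label{second}
\norm\Psi_S\lesssim\eps\mu^{1/2}\omega+\tO(\eps^{3/2}Q^{1/2}).
\end{equation}

\subsection{The outgoing state}\label{last}
We have $4v^\sharp=\Psi_2+2(1-\cT)v^\sharp+(1-\cT^2)v^\sharp$ and $v^\sharp_\beta=iWu^\sharp$. Hence
$$|v^\sharp|\le|\Psi_2|+\norm W_{L^\infty}\int_{\beta-2y}^\beta|u^\sharp| .$$
Since $\norm W_{L^\infty}\le2H^{3/2}$, we have $\norm W_{L^\infty}^2y^2\ll w_2$. Multiply \eqref{charge} by $e^{\beta/w_2}$ and integrate over $\beta\le w$:
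\begin{align*}
\frac d{d\alpha}\int e^{\beta/w_2}|u^\sharp|^2+e^H|v^\sharp(\alpha,w)|^2&=\frac1{w_2}\int e^{\beta/w_2}|v^\sharp|^2\\
&\le\int e^{\beta/w_2}|u^\sharp|^2+\frac2{w_2}\int e^{\beta/w_2}|\Psi_2|^2 .
\end{align*}
Gronwall's inequality on $[z_*,2]$, together with $w_1\le w_2$, gives
\begin{equation}\label{leak}
\norm{v^\sharp(\cdot,w)}_{L^2}^2\lesssim e^{-H}Q+\norm\Psi_S^2 .
\end{equation}
As $H=\eps^{-a}$, the factor $e^{-H}$ is smaller than any power of $\eps$. Now \eqref{steph} follows from \eqref{flat}, \eqref{second} and \eqref{leak}.

Finally, on all of $J$,
$$g_1'-(g^+)'=2\re\int_0^wu\bar v\,d\beta .$$
We estimate in $L^2(J)$. By \eqref{R1} and \eqref{flat}, the terms containing $\psi^\flat$ are $\tO(w^{1/2}Q^{1/2}\omega)=\tO(\eps^{5/4})$. On $I$, the term $u^\sharp\bar v^\sharp$ contributes $O(w_1^{1/2}Q)=O(R^{-25})$.

For $\alpha\ge z_*$, conservation of charge and \eqref{leak} give $\int|u^\sharp|^2d\beta=Q(1+O(\eps))$. So by \eqref{polar},
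$$2\re\int_0^wu^\sharp\bar v^\sharp\,d\beta=\frac{2g}\lambda\int_0^w|u^\sharp|^2d\beta+\tO(\eps^2)=\pm\eps g+\tO(\eps^2).$$
Since $\norm{g^+-g}_*+\norm{\cA_{z_*}g-\cA_zg}_*\la R^{-1}$, this proves \eqref{stepg} and completes the proof of Lemma \ref{step}. \qed

\begin{thebibliography}{99}
\bibitem{B} N. Bournaveas, \emph{A new proof of global existence for the Dirac Klein-Gordon equations in one space dimension}, J. Funct. Anal. \textbf{173} (2000), 203--213.
\bibitem{C1} T. Candy, \emph{Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension}, Adv. Differential Equations \textbf{16} (2011), 643--666.
\bibitem{C2} T. Candy, \emph{Bilinear estimates and applications to global well-posedness for the Dirac-Klein-Gordon equation on $\R^{1+1}$}, J. Hyperbolic Differ. Equ. \textbf{10} (2013); arXiv:1202.1967.
\bibitem{Ch} J. M. Chadam, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension}, J. Funct. Anal. \textbf{13} (1973), 173--184.
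\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.
\bibitem{D} V. Delgado, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac and other nonlinear Dirac equations in one space dimension}, Proc. Amer. Math. Soc. \textbf{69} (1978), 289--296.
\bibitem{MNT} S. Machihara, K. Nakanishi and K. Tsugawa, \emph{Well-posedness for nonlinear Dirac equations in one dimension}, Kyoto J. Math. \textbf{50} (2010), 403--451.
\bibitem{MO} S. Machihara and M. Okamoto, \emph{Sharp ill-posedness of the Dirac-Klein-Gordon system in one dimension}, arXiv:1808.07642.
\bibitem{S} S. Selberg, \emph{Global well-posedness below the charge norm for the Dirac-Klein-Gordon system in one space dimension}, Int. Math. Res. Not. (2007); arXiv:math/0611719.
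\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.
\bibitem{T} A. Tesfahun, \emph{Global well-posedness of the 1D Dirac-Klein-Gordon system in Sobolev spaces of negative index}, J. Hyperbolic Differ. Equ. \textbf{6} (2009); arXiv:0809.1164.
\end{thebibliography}

\end{document}
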